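\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A non-singular black hole formed from causal matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of the Einstein--Maxwell equations in which a non-singular black hole forms from weakly gravitating initial data. The matter is a charged perfect fluid with a fixed linear equation of state, for example $p=(\rho-4B)/3$, together with an infalling beam of charged null dust which the fluid absorbs. The squared sound speed is a constant in $(0,1]$, and the dominant energy condition holds everywhere. Initially the strong energy condition holds as well. The absorbed charge stretches the fluid into a de Sitter-like state, trapped surfaces appear, and the fluid settles to a static ball inside the inner horizon. The curvature invariants remain bounded, and the spacetime has an extension in which every future-directed causal geodesic is complete. Every final charge-to-mass ratio in $(\sqrt3/2,1)$ occurs, and we prove that no static charged fluid core obeying the weak energy condition allows a smaller one. The construction is spherically symmetric, and stability against general perturbations is not claimed.
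\end{abstract}

\textbf{Pacs:} 04.70.Bw, 04.20.Dw, 04.40.Nr

\section{Introduction}

The singularity theorems [1] leave room for a black hole with a regular centre if the spacetime has a Cauchy horizon and the strong energy condition fails somewhere. Sakharov and Gliner [2] suggested that dense matter might reach the vacuum-like state $p=-\rho$, and Dymnikova [3] gave an exact black hole solution with such a core. Mbonye and Kazanas [4] asked how ordinary matter could pass into this state. They built a static model with the radial pressure
\[
p_r=\left[\alpha-(\alpha+1)(\rho/\rho_{\max})^2\right]\rho^2/\rho_{\max},\qquad \alpha\simeq2.21,
\]
which is polytropic at low density, is vacuum-like at $\rho_{\max}$, and has $dp_r/d\rho\le1$.

That model leaves two problems. The first concerns the matter. At the centre $dp_r/d\rho=-2\alpha-4$, so the sound speed is imaginary (see also [5]), and the tangential pressure is read off from the geometry. The second is that the collapse itself is not followed.

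The first problem has proved persistent. There are static models obeying the dominant energy condition [6], but in anisotropic fluid models of this type the squared sound speed changes sign [7]. Non-singular black holes in nonlinear electrodynamics have a gradient instability near the centre [8], and causal nonlinear electrodynamics admits none [9].

Work on the second problem falls mainly into two classes. (a) One prescribes a time-dependent metric and infers its source [10]. Battista, \"Ovg\"un and Vertogradov [11] obtain the dominant energy condition in this way, while stressing that they provide neither an initial-value problem for the matter nor geodesic completeness. (b) One solves dynamical equations, but modifies the law of gravity [12].

Two other lines of work are close to ours. Lemos and Zanchin [13] matched a de Sitter ball carrying a coat of charge to the Reissner--Nordstr\"om metric. Versions with a massive thin shell or a charged fluid, and their radial stability, are studied in [14]. These objects are static, and our final state is a thickened form of the one in [13]. Kehle and Unger [15] proved that beams of charged collisionless matter can form black holes while the centre remains flat. Their matter bounces and does not settle into a core.

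Here we address both problems within Einstein's theory. In our model
\begin{enumerate}
\item[(1)] the fluid has one isotropic equation of state, fixed in advance, with a real sound speed not exceeding that of light;
\item[(2)] the de Sitter-like core and the trapped region are both produced by the field equations, from data that contain neither; and
\item[(3)] causal geodesic completeness of an extension is proved.
\end{enumerate}
We know of no earlier solution with these three properties. The idea is to reach $p\simeq-\rho$ by stretching the matter. In [4] that state is reached by compression, which is what forces $dp_r/d\rho$ to be negative.

Section 2 sets up the equations and states the result, and Section 3 proves it. Section 4 describes the mechanism and shows that the range of charges is optimal. Section 5 discusses what remains open.

\section{Problem formulation}

\subsection{The field equations}

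We put $G=c=1$. In a charged perfect fluid we use comoving coordinates,
\begin{equation}
ds^2=-N^2dt^2+b^2dx^2+r^2d\Omega^2,\qquad N(t,0)=1. \tag{2.1}
\end{equation}
The fluid carries a conserved density $n$. Let $S(x)$ be the amount of $n$, and $q(x)$ the charge, inside the shell $x$. Both are independent of $t$, and $b=S_x/(4\pi r^2n)$. Define
\[
\mathcal E=\rho+\frac{q^2}{8\pi r^4},\quad
\mathcal P=p-\frac{q^2}{8\pi r^4},\quad
g=\frac{m}{r^2}+4\pi r\mathcal P,\quad
\Gamma=\sqrt{1+U^2-\frac{2m}{r}},
\]
where $m$ is the Misner--Sharp mass and $U$ the areal velocity. For $\Gamma>0$ the Einstein--Maxwell--Euler equations are [16]
\begin{align}
r_x&=b\Gamma, & m_x&=4\pi r^2\mathcal E\,b\Gamma, \tag{2.2}\\
N_x&=\frac b\Gamma\,(U_t+Ng), & p_x&=\frac{qq_x}{4\pi r^4}-(\rho+p)\frac{N_x}{N}, \tag{2.3}\\
U_x&=-b\Gamma\Big(\frac{2U}{r}+\frac{n_t}{Nn}\Big), \tag{2.4}
\end{align}
together with
\begin{equation}
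C_1\equiv r_t-NU=0,\qquad C_2\equiv m_t+4\pi r^2\mathcal P\,r_t=0. \tag{2.5}
\end{equation}

Outside the fluid we use the ingoing Bonnor--Vaidya solution [17],
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2M(v)}r+\frac{Q(v)^2}{r^2}. \tag{2.6}
\end{equation}
Its source is the Coulomb field and a beam of charged null dust with stress tensor $\mu\,dv\otimes dv$, where
\begin{equation}
4\pi r^2\mu=M_v-QQ_v/r. \tag{2.7}
\end{equation}

The fluid absorbs the beam at its surface $\Sigma$. We require the induced metric, the extrinsic curvature and the charge to be continuous there. Energy, momentum and charge are then conserved across $\Sigma$, there is no surface layer, and the metric is $C^{1,1}$ in Gaussian coordinates [18].

\subsection{Equation of state}

Fix $B>0$ and $1<\gamma\le2$, and take
\begin{equation}
\rho=B+n^\gamma,\qquad p=(\gamma-1)n^\gamma-B,\qquad \ell^2\equiv\frac{3}{8\pi B}. \tag{2.8}
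\end{equation}
For $\gamma=4/3$ this is the bag equation of state [19], with $n$ proportional to the entropy density. For $\gamma=2$ it is the hard phase of Christodoulou's model [20]. We allow the fluid to sustain tension, that is, $p<0$. For every $n>0$,
\[
c_s^2=\frac{dp}{d\rho}=\gamma-1,\qquad \rho+p=\gamma n^\gamma>0,\qquad \rho-p=2B+(2-\gamma)n^\gamma>0 .
\]
The fluid therefore obeys the dominant energy condition, and sound travels with the same real speed $c_s\le1$ in all directions.

Our spacetime has three regions.

Region I: the beam, outside $\Sigma$.

Region II: a charged coat of fluid, $1<x\le X(t)$.

Region III: an uncharged core of the same fluid, $0\le x\le1$.

\begin{theorem}
Let $B>0$, $1<\gamma\le2$, $\sqrt3/2<\chi<1$ and $0<\delta<1/3$. There is a spherically symmetric solution of the equations above with the following properties.
\begin{enumerate}
\item[(a)] It is smooth, including at the centre, except on the timelike surface $\Sigma$, where it is $C^{1,1}$. The dominant energy condition holds everywhere.
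\item[(b)] It has an asymptotically flat initial slice $\mathbb R^3$ on which $2m/r<\delta$ and the strong energy condition holds. On this slice the fluid has $|p|<\delta\rho$ and carries less than a fraction $\delta$ of the final mass.
\item[(c)] Trapped surfaces form. The solution converges exponentially to a static fluid ball with a Reissner--Nordstr\"om exterior. The final parameters satisfy $Q/M=\chi$, the radius $R$ of the ball is smaller than $r_-$, where $r_\pm=M\pm\sqrt{M^2-Q^2}$, and $\rho+p<\delta\rho$ in the core.
\item[(d)] The solution has an extension, $C^2$ across its Cauchy horizon and solving the same equations, in which every causal geodesic is future complete and every polynomial invariant of the Riemann tensor is bounded.
\end{enumerate}
\end{theorem}

\section{The solution}

We first find a path of static balls leading from a small drop to a black hole. We then construct an exact solution that moves slowly along this path, by integrating the equations in $x$ instead of $t$. Finally we determine the beam that drives the motion. Exchanging space and time, and following a path of equilibria slowly, are both ideas from control theory [21].

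\subsection{A path of static configurations}

For a static ball of radius $R$ the exterior parameters are the surface values $Q=q$ and $M=m+q^2/2R$.

\begin{lemma}
There are functions $S(x)$, $q(x)$ on $[0,2]$ and a smooth family of static solutions, with central density $n_c=e^{-\theta}$, $\theta_-\le\theta\le\theta_+$, whose pressure first vanishes at a point $X_s(\theta)\in(1,2)$. With this point taken as the surface:
\begin{enumerate}
\item[(i)] $\xi_0\equiv\partial_\theta r>0$ for $x>0$, and at $X_s$ we have $p_x>0$ and $\Pi_0\equiv-\partial_\theta p>0$;
\item[(ii)] at $\theta_-$ we have $|p|<\delta\rho$ and $2m/r<\delta$ in the ball, $2M/R<\delta$, and $M<\delta M(\theta_+)$;
\item[(iii)] at $\theta_+$ we have $Q/M=\chi$, $R<r_-$, and $\rho+p<\delta\rho$ for $x\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The core.} For $q=U=0$ write $n^\gamma=k\varphi(r)$, where $k=e^{-\gamma\theta}$ and $\varphi(0)=1$. The equations become
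\[
\frac{dm}{dr}=4\pi r^2(B+k\varphi),\qquad
\frac{d\varphi}{dr}=-\frac{\gamma}{\gamma-1}\,\frac{g\,\varphi}{1-2m/r}.
\]
The solution with a regular centre is smooth in $(r^2,k)$ [22]. This includes $k=0$, where the metric is de Sitter with radius $\ell$ and $\varphi=(1-r^2/\ell^2)^{-\gamma/(2\gamma-2)}$. Fix radii with
\[
\sqrt3\,\ell/2<R_0<\sqrt3\,\ell/(2\chi)<R_1<\ell,
\]
and let $k_0=B/(\gamma-1)$, the value at which the central pressure vanishes. The solution exists on a neighbourhood of the compact set
\[
\mathcal L=\{r=0,\ 0\le k\le k_0\}\cup\{k=0,\ 0\le r\le R_1\}.
\]
There $S=k^{1/\gamma}r^3J(r,k)$, with $J$ smooth and positive and $J(0,k)=4\pi/3$.

Label the core by $S=\sigma x^3$, and fix $\theta_-$ with $k$ slightly below $k_0$. For small $\sigma$ the core radius $R_c(\theta)$ is defined from $\theta_-$ until it reaches $R_1$. Since $k^{1/\gamma}r^3=O(\sigma)$, the pairs $(r,k)$ occurring in the core approach $\mathcal L$ uniformly as $\sigma\to0$.

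Differentiation at fixed $S$ gives
\begin{equation}
\frac{\xi_0}{r}=\frac{1+\gamma k\,\partial_k\ln J}{r\,\partial_r\ln(r^3J)} . \tag{3.1}
\end{equation}
On $\mathcal L$ the numerator is $1$ and the denominator is positive, with value $3$ at $r=0$. Next put $Z(\theta)=-8\pi R_c^4\,p|_{x=1}$. Then
\begin{equation}
\frac{Z_\theta}{8\pi R_c^4}=-4p\,\frac{\xi_0}{r}-(\gamma-1)k\,(\xi_0\varphi_r-\gamma\varphi-\gamma k\varphi_k). \tag{3.2}
\end{equation}
On $k=0$ the right side is $4B\xi_0/r>0$. On $r=0$ it is $-4p/3+\gamma(\gamma-1)k$, which is positive because $p\le0$. By compactness, $\xi_0>0$ and $Z_\theta>0$ for small $\sigma$. Also $p<0$ throughout the core, so $Z>0$.

\emph{The coat.} On $[1,2]$ take $S_x=\eta$, a small constant. Take $q$ smooth, zero for $x\le1$, with $q_x>0$ for $x>1$ and $q(2)^2>\max Z$. The equations are invariant under relabelling of $x$ and $q$ is a smooth function of $S$, so the jump of $S_x$ at $x=1$ is only a coordinate effect.

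The static equations on $[1,2]$ are ordinary differential equations depending smoothly on $\eta$. At $\eta=0$ the functions $r,m,N$ are constant in $x$, and
\[
p=\frac{q(x)^2-Z(\theta)}{8\pi R_c^4}.
\]
So (i) holds at $\eta=0$, with $Q^2=Z$. It persists for small $\eta>0$.

\emph{The end points.} At $\theta_-$ the radius tends to zero with $\sigma$, while $M=O(R^3)$ and $|p|/\rho$ is small. For $R_0\le R_c\le R_1$, on the other hand, $k\to0$ as $\sigma\to0$. Up to errors that vanish with $\sigma$ and $\eta$,
\begin{equation}
Q^2=\frac{3R^4}{\ell^2},\qquad M=\frac{2R^3}{\ell^2},\qquad \frac QM=\frac{\sqrt3\,\ell}{2R}. \tag{3.3}
\end{equation}
The intermediate value theorem gives $\theta_+$ in this range with $Q/M=\chi$. There $R<M$ and $1-2M/R+Q^2/R^2=\Gamma^2>0$, so $R<r_-$. The remaining statements follow by taking $\sigma$, and then $\eta$, small.
\end{proof}

\subsection{Slow motion along the path}

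The functions $S$ and $q$ are now fixed. Let $\Lambda>0$ be a large constant, to be chosen in Section 3.4. We prescribe the central density $n_c=e^{-\theta(t)}$ through the system
\begin{equation}
\dot\theta=\omega,\qquad\dot\omega=-\lambda\omega,\qquad\dot\lambda=\varepsilon(\Lambda^2-\lambda^2),\qquad\dot\varepsilon=0, \tag{3.4}
\end{equation}
and write $a=(\theta,\omega,\lambda,\varepsilon)$. We shall use the trajectory
\begin{equation}
\lambda=\Lambda\tanh(\varepsilon\Lambda t),\qquad \omega=\omega_0\,[\cosh(\varepsilon\Lambda t)]^{-1/\varepsilon},\qquad \theta(\pm\infty)=\theta_\pm . \tag{3.5}
\end{equation}
Since $\cosh y\le e^{y^2/2}$, the last condition gives $\omega_0=O(\sqrt\varepsilon)$. Thus $\omega$ is uniformly small, yet it decays like $e^{-\Lambda|t|}$.

\begin{lemma}
There are $\omega_1>0$ and a smooth function $\Phi(a,x)$, defined for $0\le x\le2$ and $a$ in the box
\[
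[\theta_-,\theta_+]\times[0,\omega_1]\times[-\Lambda,\Lambda]\times[0,1],
\]
with the following property. For each trajectory of (3.4) in the box, the fields $\Phi(a(t),x)$ solve (2.2)--(2.5), have a smooth centre, and have $n_c=e^{-\theta(t)}$. At $\omega=0$ they are the static solutions of Lemma 1.
\end{lemma}

\begin{proof}
Put $r=x\hat r$, $m=x^3\hat m$, $H=\gamma n^{\gamma-1}N$ and $z=(\hat r,\hat m,H,U,p)$. Eqs.\ (2.2)--(2.4) are equivalent to
\begin{gather*}
x\hat r_x=b\Gamma-\hat r,\qquad x\hat m_x=4\pi\hat r^2\mathcal E\,b\Gamma-3\hat m,\qquad H_x=\frac{Nqq_x}{4\pi r^4n},\\
U_x=-\alpha_1p_t-\frac{2b\Gamma U}{x\hat r},\qquad
p_x=-\alpha_2U_t+\frac{qq_x}{4\pi r^4}-\frac{(\rho+p)bg}{\Gamma},
\end{gather*}
where $\alpha_1=b\Gamma/[c_s^2N(\rho+p)]$ and $\alpha_2=(\rho+p)b/(N\Gamma)$. In the core $b=3\sigma/(4\pi\hat r^2n)$. The system therefore has the form
\begin{equation}
z_x=A(x,z)z_t+x^{-1}F(x,z), \tag{3.6}
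\end{equation}
with $A$ and $F$ smooth up to $x=0$. Viewed as an evolution in $x$ it is symmetric hyperbolic, with symmetrizer $\mathrm{diag}(1,1,1,1/\alpha_1,1/\alpha_2)$.

For $x>0$ we use the standard theory of such systems [23]. Smooth data have a unique smooth solution, which continues while it stays bounded in $C^1$ and in a compact part of the domain of the coefficients. It obeys Sobolev energy estimates, has finite propagation speed, and depends smoothly on parameters. At $x=0$ we use a Fuchsian argument of the kind found in [24].

\emph{Formal solution.} Seek $\hat r,\hat m,p$ and $\hat U=U/x$ as power series in $x^2$, with $H=\gamma n_c^{\gamma-1}$. The leading terms are
\[
p=p(n_c),\qquad \hat r^3=\frac{3\sigma}{4\pi n_c},\qquad \hat m=\frac{4\pi}{3}\rho\hat r^3,\qquad \hat U=\frac{\hat r\dot\theta}{3}.
\]
For $j\ge1$, the equation for $p$ gives its coefficient of $x^{2j}$ in terms of lower coefficients. The other equations then give the coefficients of $\hat r$, $\hat m$, $\hat U$ in turn, each after division by $2j+3$. The series is thus uniquely determined.

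\emph{Solution near the centre.} Let $\theta^a(t)$ be the trajectory starting at $a$, on a long fixed interval $|t|\le t_1$. Treat $a$ as additional space variables, cut off, and extend periodically in $(t,a)$. By Borel's lemma there is a smooth $z_0$ with the Taylor series just found. It solves (3.6) up to an error vanishing to all orders at $x=0$.

Solve (3.6) with $z=z_0$ at $x=x_1>0$, and put $u=z-z_0$. While $u$ is small in $C^1$, the $H^i$ energy estimate reads
\[
\frac{d}{dx}\|u\|_i\le\frac{C_i}{x}\|u\|_i+C_{ij}\,x^j\qquad\text{for all } i,j .
\]
For $j>C_i$ it gives $\|u\|_i\le C'_{ij}x^{j+1}$, uniformly in $x_1$. One sufficiently large $i$ preserves the smallness in $C^1$ on an interval $[x_1,x_0]$, with $x_0$ independent of $x_1$. All the higher estimates then hold on the same interval.

As $x_1\to0$, a subsequence converges to a solution $z^a(t,x)$ on $[0,x_0]$. It is smooth in $(t,x,a)$ and has the prescribed Taylor series. The parity of this series, with $b=\hat r$ at $x=0$, makes the metric and the fluid smooth in Cartesian coordinates.

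\emph{Uniqueness.} Let $u$ be the difference of two solutions with the same Taylor series over some time interval. The $L^2$ estimate on its domain of dependence shows that $x^{-C}\|u\|_0$ is non-increasing for some $C$. This quantity tends to zero as $x\to0$, so $u=0$.

\emph{Continuation.} At $\omega=0$ the function $\theta^a$ is constant. By uniqueness, $z^a$ is then the static solution, which exists up to $x=2$. Take $t_1$ larger than twice its sound crossing time. By continuous dependence on the data at $x_0$, for small $\omega$ the solution $z^a$ also extends to $x=2$ near $t=0$. Define $\Phi(a,x)=z^a(0,x)$. Uniqueness and invariance under time translation give $\Phi(a(t),x)=z^{a(0)}(t,x)$ for small $t$. Hence $\Phi(a(t),x)$ solves (3.6) along the whole trajectory.

\emph{The equations (2.5).} Put $\Xi=(b/\Gamma)(gC_1-C_2/r)$. The definitions of $\Gamma$ and $b$, with (2.3) and (2.4), give
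\[
b\Gamma_t=UN_x+\Xi,\qquad \Gamma b_t=NU_x-2r_xC_1/r .
\]
Differentiating $C_1$ and $C_2$, and using $\rho_t=(\rho+p)n_t/n$, we obtain
\[
(r^2C_1)_x=r^2\Xi,\qquad (C_2)_x=4\pi r^2(\rho+p)\,(\Xi-C_1N_x/N).
\]
This is a linear homogeneous system for $(r^2C_1,C_2)$ with bounded coefficients. Both quantities vanish at $x=0$, so they vanish identically.
\end{proof}

Because $\Phi$ depends only on $(\theta,x)$ at $\omega=0$, the time derivative of each field is $\omega$ times a smooth function of $(a,x)$. Let $\xi$ and $\Pi$ be the values of $r_t/\omega$ and $-p_t/\omega$ at $\omega=\varepsilon=0$. At $\lambda=0$ they reduce to $\xi_0$ and $\Pi_0$. The next lemma is what will give the beam positive energy.

\begin{lemma}
For all $\theta\in[\theta_-,\theta_+]$ and $|\lambda|\le\Lambda$, we have $\Pi>0$ at $x=X_s(\theta)$.
\end{lemma}

\begin{proof}
Differentiate the equations for $r_x$ and $p_x$ in $t$, divide by $\omega$, and set $\omega=\varepsilon=0$. By (2.5) and (3.4), in this limit
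\[
m_t/\omega\to-4\pi r^2\mathcal P\xi,\qquad \Gamma_t/\omega\to g\xi/\Gamma,\qquad U_{tt}/\omega\to\lambda^2\xi/N .
\]
The result is
\begin{equation}
\xi_x=h_1\xi+h_2\Pi,\qquad \Pi_x=(h_3+\lambda^2h_0)\xi+h_4\Pi . \tag{3.7}
\end{equation}
The coefficients depend only on the static solution, $h_4$ is bounded, and
\[
h_0=\frac{(\rho+p)b}{\Gamma N^2}>0,\qquad h_1=\frac{bg}{\Gamma}-\frac{2r_x}{r},\qquad h_2=\frac{b\Gamma}{c_s^2(\rho+p)}>0 .
\]
Put $\Delta=\Pi\xi_0-\Pi_0\xi$ and $I=r^2\exp[-\int_0^x(bg/\Gamma+h_4)\,dx]$. Then
\[
(I\Delta)_x=\lambda^2h_0I\,\xi\xi_0,\qquad (\xi/\xi_0)_x=h_2\Delta/\xi_0^2 .
\]
At the centre $I\Delta\to0$. Also $\xi/\xi_0\to1$, since $\hat r(t,0)$ depends only on $\theta$. As long as $\xi>0$ we therefore have $\Delta\ge0$ and $\xi\ge\xi_0$, so these inequalities hold for all $x$. At the surface, $\Pi\ge\Pi_0\xi/\xi_0>0$.
\end{proof}

\subsection{The absorbing surface and the beam}

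We now follow the trajectory (3.5) with $\varepsilon$ small. Since $p_x>0$ at $X_s$, the pressure has a nearby simple zero $X_0(a)$. By Lemma 3 and compactness, $\dot X_0=-p_t/p_x$ satisfies $0<\dot X_0\le C\omega$.

Let the surface be $x=X(t)$. It moves outward through the fluid frame with speed $s=b\dot X/N$. We determine it by the condition
\begin{equation}
p=\rho s\qquad\text{at } x=X(t). \tag{3.8}
\end{equation}
For $D=X-X_0$ this reads $\dot D=\psi D-\dot X_0$. Here $\psi(a,D)$ is smooth, and $\psi\ge\psi_0>0$ for $0\le D\le D_0$, with constants independent of $\varepsilon$.

Solve backwards from $D(t_2)=0$ and let $t_2\to\infty$. For small $\varepsilon$ these solutions remain in $[0,D_0]$ and increase with $t_2$. Their limit is a solution on the whole line with
\begin{equation}
0<D(t)\le C\int_0^\infty e^{-\psi_0t'}\,\omega(t+t')\,dt' . \tag{3.9}
\end{equation}
Hence $p>0$ on the surface and $0<s<c_s$. The surface is timelike, and fluid is being added to the ball. Moreover $D\to0$ as $t\to-\infty$. As $t\to+\infty$, $D$ is $O(e^{-\Lambda t})$, and by its equation so are all its derivatives.

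Define the exterior (2.6) by setting, along $\Sigma$,
\begin{equation}
\frac{dv}{dt}=\frac{N(1+s)}{\Gamma-U},\qquad Q=q,\qquad M=m+\frac{q^2}{2r}. \tag{3.10}
\end{equation}
On $\Sigma$ we have $f=\Gamma^2-U^2$ and $dr/dt=N(U+s\Gamma)$. Substitution shows that both sides induce the metric $-N^2(1-s^2)dt^2+r^2d\Omega^2$. Both also give the value $(\Gamma+sU)/\sqrt{1-s^2}>0$ for the outward normal derivative of $r$. So the angular extrinsic curvature $\mathcal K^\vartheta_\vartheta$ is continuous and nonzero.

From (2.2), (2.5) and (3.8),
\[
\frac{dM}{dt}-\frac Qr\frac{dQ}{dt}=4\pi r^2N(\rho s\Gamma-pU)=4\pi r^2Np\,(\Gamma-U).
\]
By (2.7) this means
\begin{equation}
\mu|_\Sigma=\frac{p\,(\Gamma-U)^2}{1+s}>0 . \tag{3.11}
\end{equation}
The normal stress of the beam on $\Sigma$ is then $p/(1-s)$. That of the fluid is $(p+\rho s^2)/(1-s^2)$, which is the same by (3.8). The electric stresses agree too. The Gauss equation for the normal component of the Einstein tensor,
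\[
G_{\perp\perp}=2\mathcal K^\tau_\tau\mathcal K^\vartheta_\vartheta+(\mathcal K^\vartheta_\vartheta)^2-\tfrac12\,{}^{(3)}\!R ,
\]
now shows that the remaining component $\mathcal K^\tau_\tau$ is continuous. All junction conditions hold.

Since $\dot X>0$, we have $QQ_v>0$. The right side of (2.7) therefore increases with $r$, and $\mu>0$ in the whole exterior. The beam, the fluid and the Maxwell field each obey the dominant energy condition. This proves (a).

Outside $\Sigma$, $M(v)$ increases and $m=M-Q^2/2r>0$, so $f<1$. The function $T=v-r$ is then a time function. Extend it into the fluid as a function of $t$, continuous on $\Sigma$.

Consider the slice $T=T_0$, whose corner on $\Sigma$ can be rounded off. As $T_0\to-\infty$, the fluid on it approaches the state $\theta_-$. Outside, $2m/r\le2M(T_0+r)/r$. For $r\ge2M(\infty)/\delta$ this is less than $\delta$. For smaller $r$ it is less than $\delta$ by Lemma 1(ii), once $T_0$ is sufficiently negative. In the fluid $\rho+3p>0$, and the beam and the Maxwell field obey the strong energy condition. This proves (b).

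Let $\beta=\Lambda\Gamma/N$, evaluated on the surface of the final static ball. At late times all fields, with all their derivatives, approach their final values at the rate $e^{-\beta v}$. From now on $M$, $Q$, $R$ and $r_\pm$ denote the final values. For all large $v$ we have $f<0$ at $r=M$. These spheres are trapped, and their causal future stays in $r\le M$. With Lemma 1(iii), this proves (c).

\subsection{Extension and completeness}

The final static state does not depend on $\Lambda$, so $\beta$ can be made as large as we wish. We take $\beta>\max(4\kappa,C_0)$, where $\kappa=(r_+-r_-)/2r_-^2$ and $C_0$ is a constant, defined below, that depends only on that state.

\emph{The extension.} Let $\mathcal S$ be the maximal Reissner--Nordstr\"om spacetime with each region $r\le R$ replaced by the final ball. Near $r_-$ introduce
\[
V=-e^{-\kappa v},\qquad r=r_--Vy .
\]
The final metric function is $f_\infty=2\kappa Vy+O(V^2y^2)$. The radial part of (2.6) becomes
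\begin{equation}
\frac2\kappa\,dV\,dy+\left[\frac{2\kappa Vy-f_\infty}{\kappa^2V^2}+\frac{f_\infty-f}{\kappa^2V^2}\right]dV^2 . \tag{3.12}
\end{equation}
The first term in the bracket is analytic. The second is $O(|V|^{\beta/\kappa-2})$ and loses at most one power of $V$ per derivative. We may therefore attach, along the Cauchy horizon $V=0$, the part of $\mathcal S$ that lies to its future. The result is $C^2$ there. The Maxwell field is proportional to $Q(v)r^{-2}dy\wedge dV$ and extends as well, so the field equations continue to hold.

The components of the curvature and of the inverse metric are bounded in the comoving frame of the fluid. Outside they are bounded in the frame formed by $\partial_v$, $\partial_r$ and unit angular vectors. The same holds in $\mathcal S$. All polynomial invariants are therefore bounded.

\emph{Geodesics before the Cauchy horizon.} Consider a future-directed causal geodesic that cannot be continued in the unextended spacetime. Suppose that its affine parameter $\tau$ ends at a finite value $\tau_*$. Dots now denote $d/d\tau$. We show that it has an end point on $V=0$.

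In the frames just mentioned, every component of the tangent is at most $C\dot T$. If $T$ were bounded, the geodesic would have an end point and could be continued, because the metric is $C^{1,1}$. So $T\to\infty$.

Choose $r_1\in(R,r_-)$ and a smooth function $0\le\zeta(r)\le1$ that vanishes for $r$ up to slightly beyond $R$ and equals $1$ for $r\ge r_1$. Define
\[
K=\frac{dt}{dv}\Big(\partial_t+\frac{x}{X}\frac{dX}{dt}\,\partial_x\Big)\ \text{ in the fluid},\qquad
K=\partial_v+(1-\zeta)\frac{dr_\Sigma}{dv}\,\partial_r\ \text{ outside}.
\]
At late times $K$ is continuous, tangent to $\Sigma$, and uniformly timelike for $r\le r_1$. The Lie derivative of the metric along $K$ is $O(e^{-\beta T})$ on both sides of $\Sigma$. Let $E$ be minus the inner product of $K$ with the tangent, and let $L$ be the angular momentum. Almost everywhere,
\begin{equation}
|\dot E|\le Ce^{-\beta T}\dot T^2 . \tag{3.13}
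\end{equation}
Outside the fluid the geodesic equation gives
\begin{equation}
\ddot v=-\tfrac12f_r\dot v^2+L^2/r^3 . \tag{3.14}
\end{equation}
For $r\ge r_1$ we also have
\begin{equation}
E=f\dot v-\dot r,\qquad \dot r^2=E^2-f\,(\iota+L^2/r^2), \tag{3.15}
\end{equation}
where $\iota=1$ for timelike and $\iota=0$ for null geodesics.

The quantity $W=|E|+\zeta\dot v$ is comparable to $\dot T$. For $r\le r_1$ this is because $K$ is timelike, and for $r\ge r_1$ because $\dot T=E+(1-f)\dot v$. Since $L/r\le\dot T$, Eqs.\ (3.13) and (3.14) give $dW/dT\le C_0W$ at sufficiently late times, with $C_0$ fixed by the final static solution. Hence $\dot T\le Ce^{C_0T}$. Then (3.13) gives $|dE/dT|\le Ce^{(C_0-\beta)T}$, so $E$ has a finite limit.

It follows that $\dot r$ is bounded, and $r$ tends to a limit $r_*$ with $|r-r_*|\le C(\tau_*-\tau)$. Suppose $r_*\ne r_\pm$. Then $\dot T$ is bounded, either because $K$ is timelike or because $\dot v=(E+\dot r)/f$. Suppose $r_*=r_+$. Then $f_r>0$, so (3.14) bounds $\dot v$. Both cases contradict $T\to\infty$, and so $r_*=r_-$.

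Near $r_-$, Eq.\ (3.14) gives $\ddot v\ge\kappa\dot v^2/2$. Integration yields $\dot v\le2/[\kappa(\tau_*-\tau)]$, so $(r-r_-)\dot v$ is bounded. Also
\[
\ddot V=-(\tfrac12f_r+\kappa)\,\dot v\,\dot V+\kappa e^{-\kappa v}L^2/r^3 .
\]
The coefficient of $\dot V$ is $O(|r-r_-|\dot v)+O(e^{-\beta v}\dot v)$, which is integrable in $\tau$. Therefore $\dot V$ has a finite positive limit. By (3.15), $\dot r$ has a limit, and hence so does $y=(r_--r)/V$. The angles converge because $L/r^2$ is bounded. The geodesic thus ends at a point of $V=0$ and continues into the attached part of $\mathcal S$, which it cannot leave.

\emph{Geodesics in $\mathcal S$.} Here the Killing energy is conserved. On a finite affine interval $\dot r$ is again bounded and $r$ has a limit. If the limit is not $r_\pm$, the static time stays bounded and the geodesic continues. If it is $r_\pm$, the geodesic is eventually a Reissner--Nordstr\"om geodesic. It continues because the only incomplete geodesics of the maximal Reissner--Nordstr\"om spacetime are those reaching $r=0$ [25]. This proves (d) and completes the proof of the theorem. \hfill$\square$

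\section{Physical Interpretation}

\subsection{The stretched fluid}

The drop is initially close to zero pressure. Charge absorbed at its surface pulls outward and puts the core under tension. By (2.8) the tension cannot exceed $B$. As it approaches this value, further charge makes the drop expand at almost constant energy density, so the core approaches the de Sitter state. Its radius is set by the balance $Q^2/8\pi R^4\simeq B$.

The mass then grows like $R^3$ and the charge like $R^2$, as in (3.3). The ratio $Q/M$ passes through $1$ when $R\simeq\sqrt3\,\ell/2$. At that moment a pair of marginal spheres appears in the beam, at $r\simeq3R/2$. In the final state about one quarter of the mass is in the fluid and three quarters in the electric field.

The strong energy condition fails only as a result of this evolution. Penrose's theorem is evaded through the Cauchy horizon. As in the usual regular black holes [26], the extension contains further centres, which the initial data do not determine.

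\subsection{The least possible charge}

The value $\sqrt3/2$ is the end point of the family in [13]. It is in fact a bound for all static fluid cores, whatever their equation of state.

\begin{proposition}
Consider a static ball of charged perfect fluid with a regular centre, $2m<r$, $\rho\ge0$ and $\rho+p\ge0$. Suppose it is joined without a surface layer to a Reissner--Nordstr\"om exterior with $0<|Q|<M$, at a radius $R<r_-$. Then $|Q|/M>\sqrt3/2$.
\end{proposition}

\begin{proof}
With $f=1-2m/r$, the static equations are
\begin{equation}
\frac{dm}{dr}=4\pi r^2\mathcal E,\qquad \frac{d\mathcal P}{dr}=\frac{q^2}{2\pi r^5}-\frac{(\rho+p)g}{f}. \tag{4.1}
\end{equation}
The function $Y=3m+4\pi r^3\mathcal P$ is continuous, vanishes at the centre, and obeys
\[
\frac{dY}{dr}=4\pi r^2(\rho+p)\Big(3-\frac{rg}{f}\Big)+\frac{2q^2}{r^2}.
\]
Wherever $Y\le0$ we have $r^2g=Y-2m\le0$, and so $dY/dr\ge0$. Hence $Y\ge0$ in the ball. Outside, $Y$ increases strictly. Using $Q^2=r_+r_-$, we get $Y(r_-)=(3r_--r_+)/2>0$. Therefore $Q^2/M^2=4r_+r_-/(r_++r_-)^2>3/4$.
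\end{proof}

The theorem thus produces every sub-extremal ratio that is possible for such a core.

\subsection{A Schwarzschild exterior}

The model of [4] has no net charge. For our static final state this can be arranged with the same matter.

\begin{proposition}
The final static black hole can be surrounded by a static film of the fluid (2.8), of arbitrarily small mass, outside which the metric is exactly Schwarzschild.
\end{proposition}

\begin{proof}
Use units with $\ell=1$. For a large radius $r_f$, a parameter $d>0$ and $0\le y\le1$, put
\[
r=r_f+d\,y/r_f^3,\qquad q=Q(1-y)+r_f^2\,y(1-y).
\]
Solve (4.1) from $y=0$ with $p=0$ and $m=M-Q^2/2r_f$. In the unknowns $m$ and $r_f^4\mathcal P$ the equations depend smoothly on $1/r_f$, and they read
\[
\frac{dm}{dy}=O(1/r_f),\qquad \frac{d(r_f^4\mathcal P)}{dy}=\frac{d}{2\pi}\,y^2(1-y)^2+O(1/r_f).
\]
At $y=1$, where $q=0$, we find $r_f^4p=-Q^2/8\pi+d/60\pi+O(1/r_f)$. By the implicit function theorem this vanishes for some $d$ near $15Q^2/2$. In the film $p=y^2(1-y)^2/8\pi+O(r_f^{-2})>-B$, so $n>0$. Outside, the charge is zero and the mass is $M+O(1/r_f)$.
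\end{proof}

This statement concerns the static state only, since the beam of Section 3 would have to cross the film.

\section{Conclusion}

We have shown that a non-singular black hole can form in General Relativity from matter with a fixed causal equation of state. The solution begins with a weakly gravitating drop and an incoming beam, which together satisfy all the classical energy conditions. It ends with a de Sitter-like core behind two horizons. The dominant energy condition holds throughout, the sound speed is never imaginary, and the extended spacetime is future complete for causal geodesics.

Several limitations remain. First, the black hole itself carries a large charge, which Proposition 1 shows to be unavoidable for a static fluid core. Its mass is about $3\sqrt3\,\ell/(4\chi^3)$, so it is tied to the constant $B$. We have also assumed that the fluid sustains tension without cavitating.

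Secondly, the beam is specially chosen so that it leaves no sound waves behind, and we make no claim about generic data. The comparison in Lemma 3 holds for every real $\lambda$, so the final ball has no radial mode proportional to $e^{\lambda t}$ with $\lambda$ real. This is much less than stability. The pressure increases outward at the surface, which is the sign associated with the Rayleigh--Taylor instability, and a treatment without spherical symmetry would probably need surface tension or elasticity. The inner horizon is also expected to suffer mass inflation under generic perturbations [27]. Whether some causal material overcomes these instabilities is an open question.

\begin{thebibliography}{99}
\bibitem{r1} R. Penrose, Phys. Rev. Lett. 14, 57 (1965); S. W. Hawking and R. Penrose, Proc. R. Soc. A 314, 529 (1970).
\bibitem{r2} A. D. Sakharov, Sov. Phys. JETP 22, 241 (1966); E. B. Gliner, ibid. 22, 378 (1966).
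\bibitem{r3} I. Dymnikova, Gen. Rel. Grav. 24, 235 (1992).
\bibitem{r4} M. R. Mbonye and D. Kazanas, Phys. Rev. D 72, 024016 (2005), arXiv:gr-qc/0506111.
\bibitem{r5} D. P\'erez, G. E. Romero and S. E. Perez-Bergliaffa, arXiv:1111.0690.
\bibitem{r6} H. Maeda, arXiv:2107.04791.
\bibitem{r7} H. Firouzjahi, arXiv:2606.20109.
\bibitem{r8} A. De Felice and S. Tsujikawa, arXiv:2410.00314; L. Capuano and A. Longo, arXiv:2610.08909.
\bibitem{r9} J. G. Russo and P. K. Townsend, arXiv:2601.07789.
\bibitem{r10} S. A. Hayward, Phys. Rev. Lett. 96, 031103 (2006); D. Kudryavcev, Y. Ling and V. Vertogradov, arXiv:2602.10768.
\bibitem{r11} E. Battista, A. \"Ovg\"un and V. Vertogradov, arXiv:2609.13704.
\bibitem{r12} P. Bueno, P. A. Cano, R. A. Hennigar and \'A. J. Murcia, arXiv:2412.02742; J. Borissova, arXiv:2608.02908.
\bibitem{r13} J. P. S. Lemos and V. T. Zanchin, Phys. Rev. D 83, 124005 (2011), arXiv:1104.4790.
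\bibitem{r14} N. Uchikata, S. Yoshida and T. Futamase, arXiv:1209.3567; J. P. S. Lemos and V. T. Zanchin, arXiv:1603.07359; A. D. D. Masa, J. P. S. Lemos and V. T. Zanchin, arXiv:2301.06563.
\bibitem{r15} C. Kehle and R. Unger, arXiv:2402.10190.
\bibitem{r16} C. W. Misner and D. H. Sharp, Phys. Rev. 136, B571 (1964); J. D. Bekenstein, Phys. Rev. D 4, 2185 (1971).
\bibitem{r17} W. B. Bonnor and P. C. Vaidya, Gen. Rel. Grav. 1, 127 (1970); A. Ori, Class. Quantum Grav. 8, 1559 (1991).
\bibitem{r18} W. Israel, Nuovo Cim. B 44, 1 (1966); J. Smoller and B. Temple, Arch. Rational Mech. Anal. 128, 249 (1994).
\bibitem{r19} A. Chodos, R. L. Jaffe, K. Johnson, C. B. Thorn and V. F. Weisskopf, Phys. Rev. D 9, 3471 (1974).
\bibitem{r20} D. Christodoulou, Arch. Rational Mech. Anal. 130, 343 (1995).
\bibitem{r21} T. Li and B. Rao, SIAM J. Control Optim. 41, 1748 (2003); J.-M. Coron and E. Tr\'elat, ibid. 43, 549 (2004).
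\bibitem{r22} A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. 8, 985 (1991).
\bibitem{r23} M. E. Taylor, \emph{Partial Differential Equations III} (Springer, 1996), Ch. 16.
\bibitem{r24} A. D. Rendall, Class. Quantum Grav. 17, 3305 (2000).
\bibitem{r25} J. C. Graves and D. R. Brill, Phys. Rev. 120, 1507 (1960); B. Carter, Phys. Rev. 174, 1559 (1968).
\bibitem{r26} A. Borde, Phys. Rev. D 55, 7615 (1997).
\bibitem{r27} E. Poisson and W. Israel, Phys. Rev. D 41, 1796 (1990).
\end{thebibliography}

\end{document}
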